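\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rcp}{\operatorname{rcp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Entropy of noncommutative toral automorphisms]{An elementary proof
of the Kerr-Li entropy bound for noncommutative toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, directly from the definition of Voiculescu-Brown
entropy, of the theorem of Kerr and Li that a noncommutative toral
automorphism has at least half the entropy of its classical counterpart.
A completely positive approximation through $r\times r$ matrices determines
a probability density on the ordinary torus which is bounded by $2r^2$, and
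the lower bound for $r$ follows from the subadditivity of Shannon entropy.
The same argument gives an explicit lower bound for the local entropy with
respect to a single monomial in the generators.
\end{abstract}

\maketitle

\section{Introduction}

Given a real skew-symmetric $d\times d$ matrix $\Theta=(\theta_{jk})$, write
$A_\Theta$ for the associated noncommutative torus, the universal
$C^*$-algebra on unitaries $u_1,\dots,u_d$ with
$$ u_ju_k=e^{2\pi i\theta_{jk}}u_ku_j . $$
Each $S=(s_{jk})\in GL(d,\mathbb{Z})$ for which $S^t\Theta S-\Theta$ has
integer entries acts on $A_\Theta$ by the {\it noncommutative toral
automorphism}
$$ \alpha_{S,\Theta}(u_j)=u_1^{s_{1j}}\cdots u_d^{s_{dj}} , $$
a construction which for $d=2$ goes back to Watatani \cite{Wat} and Brenken
\cite{Bre}. Listing the eigenvalues of $S$ with multiplicity as
$\lambda_1,\dots,\lambda_d$, we put
$$ h(S)=\sum_{|\lambda_i|>1}\log|\lambda_i| . $$
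This number is the topological entropy of the automorphism of $\mathbb{T}^d$
defined by $S$ (see \cite{Bow}), although we will not use that fact.

Voiculescu proved in \cite[Sect.\ 5]{Voi} that the Voiculescu-Brown entropy
$ht(\alpha_{S,\Theta})$ is at most $h(S)$ (see also \cite{BG}). A positive
lower bound cannot in general be read off from the Connes-Narnhofer-Thirring
(CNT) entropy \cite{CNT} of the canonical trace, which for $d=2$ vanishes for
almost every $\Theta$ \cite{NT}. Kerr and Li \cite[Thm.\ 2.7]{KL}
nevertheless showed that one always has
$$ ht(\alpha_{S,\Theta})=ht(\alpha_{S,-\Theta})\geq\tfrac12 h(S) . $$
Their proof, the only one we know of, embeds the classical system in
$A_\Theta\otimes A_{-\Theta}$ and applies the monotonicity and tensor product
subadditivity of $ht$. (For the same device in the setting of binary shifts
see \cite{Sk} and \cite[Ch.\ 12]{NS}.) The two tensor factors are compared by
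passing to the opposite algebra and showing that composition with the
canonical action of $\mathbb{T}^d$ does not change the entropy. The lower
bound itself comes from the classical entropy formula together with
Voiculescu's theorem that $ht$ dominates topological entropy on commutative
algebras \cite[Prop.\ 4.8]{Voi}. That theorem was in turn proved by way of the
variational principle and CNT entropy, an indirectness which is discussed in
\cite{Ke} and \cite{Sk}.

In Section~\ref{S-bound} we prove the theorem of Kerr and Li without any of
these results. Suppose that completely positive contractions
$\varphi:A_\Theta\to M_r$ and $\psi:M_r\to A_\Theta$ approximately factor the
identity map on the first $n$ iterates of the generators. With $\beta$
denoting the canonical action of $\mathbb{T}^d$, the trace of the linear
operator $\varphi\circ\beta_{-x}\circ\psi$ on $M_r$ lies between $0$ and
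$r^2$. As a function of $x$ it is nearly a probability density, and most of
its mass is carried by points which stay close to $0$ for most of $n$ steps
of the classical dynamics. These points occupy a volume of roughly
$e^{-nh(S)}$, and so $r^2$ must be at least roughly $e^{nh(S)}$. Thus the
factor $\frac12$, which we do not improve, comes from $\dim M_r=r^2$. The
equality of the two entropies is not needed for the lower bound, and is
obtained by complex conjugation. In Section~\ref{S-local}, which is not part
of the proof of the main theorem, we apply the same two lemmas to obtain a
quantitative form of the local result \cite[Thm.\ 3.2]{KL}.

The ingredients are familiar from other contexts. The Fourier coefficients of
our density form the multiplier which Haagerup \cite{Haa} associates to a
finite rank map on a group algebra. The trace of a completely positive map on
$M_r$ is nonnegative by the positivity of its Choi matrix \cite{Choi}, and up
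to normalization it is an instance of Schumacher's entanglement fidelity
\cite{Sch}. The coding of orbits by integer vectors in Lemma~\ref{L-carry} is
standard in algebraic dynamics (see, e.g., \cite{LS}), and the volume estimate
there is of the kind used by Bowen \cite{Bow}. The conjugation argument is a
variant of the opposite algebra argument in \cite{KL}.

\section{The lower bound for Voiculescu-Brown entropy}\label{S-bound}

We first fix the definitions \cite{Voi,Br}. Consider an exact $C^*$-algebra
$A\subseteq\mathcal{B}(\mathcal{H})$, a finite set $\Omega\subseteq A$, and
$\delta>0$. Then $\rcp(\Omega,\delta)$ is the least rank (dimension of a
maximal Abelian $C^*$-subalgebra) of a finite-dimensional $C^*$-algebra $B$
admitting completely positive contractions $\varphi:A\to B$ and
$\psi:B\to\mathcal{B}(\mathcal{H})$ with
\begin{equation}\label{E-approx}
\|\psi(\varphi(a))-a\|<\delta\qquad(a\in\Omega).
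\end{equation}
Any faithful representation of $A$ may be used here. The local entropy of an
automorphism $\alpha$ with respect to $\Omega$ is
$$ ht(\alpha,\Omega)=\sup_{\delta>0}\,\limsup_{n\to\infty}\frac1n
\log\rcp\bigg(\bigcup_{k=0}^{n-1}\alpha^k\Omega,\delta\bigg), $$
and its supremum over $\Omega$ is the {\it Voiculescu-Brown entropy}
$ht(\alpha)$.

\begin{notation}
For $p\in\mathbb{Z}^d$ we write $u^p=u_1^{p_1}\cdots u_d^{p_d}$. These
monomials span a dense subspace of $A_\Theta$, and up to scalars of modulus
one we have $u^pu^q=u^{p+q}$ and $\alpha_{S,\Theta}(u^p)=u^{Sp}$. They are
orthonormal for the canonical tracial state $\tau$, which is faithful. The
canonical action of $\mathbb{T}^d=\mathbb{R}^d/\mathbb{Z}^d$ is given by
$\beta_x(u^p)=e^{2\pi ip\cdot x}u^p$. We write $e_1,\dots,e_d$ for the
standard basis of $\mathbb{Z}^d$, $m$ for the Haar probability measure on a
torus, and $\hat\mu(p)=\int e^{2\pi ip\cdot x}\,d\mu(x)$ for the Fourier
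coefficients of a Borel measure $\mu$.
\end{notation}

For $A=A_\Theta$ we may, and always will, assume in \eqref{E-approx} that $B$
is a full matrix algebra $M_r$ and that $\psi$ takes values in $A_\Theta$.
For the first point, embed a $B$ of rank $r$ block diagonally in $M_r$ and
precompose $\psi$ with the compression to the blocks. The second is the usual
consequence of nuclearity, and can be checked as follows. Use the GNS
representation of $\tau$, with cyclic vector $\xi$, and for
$F=\{1,\dots,N\}^d$ define $\rho_N:\mathcal{B}(\mathcal{H})\to A_\Theta$ by
$$ \rho_N(b)=\frac1{|F|}\sum_{q,q'\in F}
\langle bu^q\xi,u^{q'}\xi\rangle\,u^{q'}(u^q)^* . $$
This map is unital and completely positive, being a compression followed by
conjugation by the row $|F|^{-1/2}(u^q)_{q\in F}$. It multiplies $u^p$ by
$|F\cap(F-p)|/|F|$, so that $\rho_N(a)\to a$ for all $a\in A_\Theta$. Hence
\eqref{E-approx} still holds with $\rho_N\circ\psi$ in place of $\psi$ when
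$N$ is large.

\begin{lemma}\label{L-trace}
Let $P\subseteq\mathbb{Z}^d$ be finite and nonempty, let
$0<\delta\leq\frac12$, and set $r=\rcp(\{u^p:p\in P\},\delta)$. Then there is
a probability measure $\mu\leq2r^2m$ on $\mathbb{T}^d$ such that
$\re\hat\mu(p)>1-\delta$ for all $p\in P$.
\end{lemma}

\begin{proof}
Take $\varphi:A_\Theta\to M_r$ and $\psi:M_r\to A_\Theta$ as in
\eqref{E-approx}. For $x\in\mathbb{T}^d$ the map
$\Lambda_x=\varphi\circ\beta_{-x}\circ\psi$ is a completely positive
contraction of $M_r$. Its trace as a linear operator, computed in the basis
of matrix units $e_{jk}$, is the continuous function
$$ g(x)=\Tr\Lambda_x=\sum_{j,k=1}^r
\langle\Lambda_x(e_{jk})\zeta_k,\zeta_j\rangle , $$
where $\zeta_1,\dots,\zeta_r$ is the standard basis of $\mathbb{C}^r$. The
block matrix $(e_{jk})_{j,k}$ is positive, hence so is
$(\Lambda_x(e_{jk}))_{j,k}$, and therefore $g\geq0$. Each summand has modulus
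at most one, and so $g\leq r^2$.

For $a\in A_\Theta$ and $p\in\mathbb{Z}^d$ we have
$\int e^{2\pi ip\cdot x}\beta_{-x}(a)\,dm(x)=\tau((u^p)^*a)u^p$, as one
checks on monomials. Thus $\int e^{2\pi ip\cdot x}\Lambda_x\,dm(x)$ is the
operator $b\mapsto\tau((u^p)^*\psi(b))\varphi(u^p)$, which has rank at most
one. Taking its trace gives
$$ \int e^{2\pi ip\cdot x}g(x)\,dm(x)=\tau\big((u^p)^*\psi(\varphi(u^p))\big). $$
The right side is at most $1$ for $p=0$, and differs from $1$ by less than
$\delta$ for $p\in P$. Hence for $p\in P$ we have
$$ \tfrac12\leq1-\delta<\int\cos(2\pi p\cdot x)g(x)\,dm(x)\leq\int g\,dm\leq1, $$
and the measure with density $g/\int g\,dm$ is as required.
\end{proof}

The second lemma involves no operator algebras. We use the Shannon entropy
$H(c)=-\sum_z\mu(c=z)\log\mu(c=z)$ of a finite-valued random variable $c$,
and its subadditivity $H(c,c')\leq H(c)+H(c')$.

\begin{lemma}\label{L-carry}
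Let $S\in GL(d,\mathbb{Z})$ and $\varepsilon>0$. Then there are
$0<\delta\leq\frac12$ and $C>0$ with the following property. If
$n\in\mathbb{N}$, $M>0$, and $\mu\leq Mm$ is a probability measure on
$\mathbb{T}^d$ such that $\re\hat\mu(S^ke_j)>1-\delta$ for all $0\leq k<n$
and $1\leq j\leq d$, then
$$ CM\geq e^{n(h(S)-\varepsilon)} . $$
\end{lemma}

\begin{proof}
Put $T=S^t$ and identify $\mathbb{T}^d$, as a measure space, with
$Q=[-\frac12,\frac12)^d$. For $x\in Q$ let $x^{(k)}$ be the point of $Q$
congruent to $T^kx$ modulo $\mathbb{Z}^d$, and define the {\it carries}
$$ c_k(x)=Tx^{(k)}-x^{(k+1)}\qquad(0\leq k<n). $$
These are random variables on $(Q,\mu)$ with values in the finite set
$D=\mathbb{Z}^d\cap(TQ-Q)$.

We first show that each carry has small entropy. Since $T^{-1}Q$ is a
neighbourhood of $0$, the function $w(y)=\sum_{j=1}^d(1-\cos2\pi y_j)$ is
bounded below on $Q\setminus T^{-1}Q$ by some $\eta>0$. If $c_k(x)\neq0$ then
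$Tx^{(k)}\notin Q$, and so $w(T^kx)=w(x^{(k)})\geq\eta$. Therefore
$$ \mu(c_k\neq0)\leq\frac1\eta\int w(T^kx)\,d\mu(x)
=\frac1\eta\sum_{j=1}^d\big(1-\re\hat\mu(S^ke_j)\big)<\frac{d\delta}{\eta} . $$
Entropy is a continuous function of a distribution on $D$ and vanishes at the
point mass at $0$. We can thus fix $\delta$, depending only on $S$ and
$\varepsilon$, so that $H(c_k)\leq\varepsilon$ for all $0\leq k<n$.

Next we show that each sequence of carries has small probability. Since
$$ T^nx=x^{(n)}+\sum_{k=0}^{n-1}T^{n-1-k}c_k(x), $$
the set $X$ on which $(c_0,\dots,c_{n-1})$ takes a given value lies in
$Q\cap T^{-n}(Q+z)$ for some $z\in\mathbb{Z}^d$. Let
$\mathbb{R}^d=E\oplus E'$ be the $T$-invariant decomposition in which $E$
corresponds to the eigenvalues of modulus greater than one and $E'$ to the
others, so that $|\det(T|_E)|=e^{h(S)}$. Fix balls $K\subseteq E$ and
$K'\subseteq E'$ with $Q\subseteq K+K'$, and let $C$ be the volume of $K+K'$.
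Writing $z_E$ for the component of $z$ in $E$, we have
$X\subseteq T^{-n}(K+z_E)+K'$. The latter set has volume $Ce^{-nh(S)}$, and
so $\mu(X)\leq CMe^{-nh(S)}$.

Together these two estimates give
\[ nh(S)-\log(CM)\leq H(c_0,\dots,c_{n-1})\leq\sum_{k=0}^{n-1}H(c_k)
\leq n\varepsilon . \qedhere \]
\end{proof}

\begin{theorem}[Kerr-Li]\label{T-main}
Every noncommutative toral automorphism $\alpha_{S,\Theta}$ satisfies
$$ ht(\alpha_{S,\Theta})=ht(\alpha_{S,-\Theta})\geq
\frac12\sum_{|\lambda_i|>1}\log|\lambda_i| , $$
the sum being taken over the eigenvalues of $S$ with multiplicity.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$ and take $\delta$ and $C$ from Lemma~\ref{L-carry}. Put
$\Omega=\{u_1,\dots,u_d\}$ and
$r_n=\rcp(\bigcup_{k=0}^{n-1}\alpha_{S,\Theta}^k\Omega,\delta)$. The unitary
$\alpha_{S,\Theta}^k(u_j)$ equals $u^{S^ke_j}$ up to a scalar of modulus one,
and such scalars do not affect \eqref{E-approx}. Applying Lemma~\ref{L-trace}
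to $P=\{S^ke_j:0\leq k<n,\ 1\leq j\leq d\}$ and then Lemma~\ref{L-carry} to
the resulting measure, we get
$$ 2Cr_n^2\geq e^{n(h(S)-\varepsilon)} $$
for all $n$. As $\varepsilon$ was arbitrary,
$ht(\alpha_{S,\Theta})\geq ht(\alpha_{S,\Theta},\Omega)\geq\frac12h(S)$.

For the equality, let $v_1,\dots,v_d$ be the generators of $A_{-\Theta}$.
Their relations are the complex conjugates of those of the $u_j$, so by
universality there is a conjugate-linear multiplicative $^*$-preserving
isometry $J$ of $A_\Theta$ onto $A_{-\Theta}$ with $J(u_j)=v_j$. Evaluating
on generators shows that $J\circ\alpha_{S,\Theta}=\alpha_{S,-\Theta}\circ J$.
Let $\kappa$ be entrywise conjugation on $M_r$. If $(\varphi,\psi)$ satisfies
\eqref{E-approx} for a finite set $\Omega'\subseteq A_\Theta$, then
$(\kappa\circ\varphi\circ J^{-1},J\circ\psi\circ\kappa)$ does so for
$J\Omega'$. These two maps are linear contractions, and they are completely
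positive because $J^{\pm1}$ and $\kappa$, applied entrywise, preserve
matrices of the form $y^*y$. By symmetry $J$ preserves $\rcp$, and so the two
entropies agree.
\end{proof}

\section{A lower bound for local entropy with respect to a single
monomial}\label{S-local}

To treat a single monomial $u^p$ we apply Lemma~\ref{L-carry} on the lattice
spanned by the orbit of $p$. For nonzero $p\in\mathbb{Z}^d$ let $f_p$ be the
monic rational polynomial of least degree with $f_p(S)p=0$. It divides the
characteristic polynomial of $S$, and so by Gauss's lemma it has integer
coefficients and constant term $\pm1$. Its companion matrix $S_p$ therefore
lies in $GL(s,\mathbb{Z})$, where $s=\deg f_p\geq1$.

\begin{theorem}\label{T-local}
Let $\alpha_{S,\Theta}$ be a noncommutative toral automorphism, and let
$p\in\mathbb{Z}^d$ and $\lambda\in\mathbb{C}$ be nonzero. Then
$$ ht(\alpha_{S,\Theta},\{\lambda u^p\})\geq\tfrac12h(S_p). $$
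The right side is positive unless every root of $f_p$ is a root of unity. In
particular it is positive when no eigenvalue of $S$ is a root of unity.
\end{theorem}

\begin{proof}
Rescaling $\delta$ reduces us to $\lambda=1$. The integer matrix $V$ with
columns $p,Sp,\dots,S^{s-1}p$ has rank $s$ and satisfies $VS_p=SV$. Its
transpose defines a surjective homomorphism $\mathbb{T}^d\to\mathbb{T}^s$,
which therefore carries Haar measure to Haar measure.

Given $\varepsilon>0$, take $\delta$ and $C$ from Lemma~\ref{L-carry} for
$S_p$. Given $n\in\mathbb{N}$, take $r$ and $\mu$ from Lemma~\ref{L-trace}
for $P=\{S^kp:0\leq k<n+s-1\}$. The image $\nu$ of $\mu$ under $V^t$
satisfies $\nu\leq2r^2m$ and
$$ \re\hat\nu(S_p^ke_j)=\re\hat\mu(VS_p^ke_j)=\re\hat\mu(S^{k+j-1}p)>1-\delta $$
for $0\leq k<n$ and $1\leq j\leq s$. Hence
$2Cr^2\geq e^{n(h(S_p)-\varepsilon)}$, and the inequality follows on letting
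$n\to\infty$ and then $\varepsilon\to0$.

The assertion about positivity is Kronecker's theorem \cite{Kro}: if a monic
integer polynomial with nonzero constant term has all of its roots in the
closed unit disk, then these roots are roots of unity.
\end{proof}

\end{document}
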